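\documentclass[nofootinbib,twocolumn,aps]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ee}{e^+e^-}
\newcommand{\pp}{\pi^+\pi^-}
\newcommand{\ahad}{a_\mu^{\rm had,LO}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{\boldmath Minimax evaluation of the hadronic contribution to the muon magnetic anomaly\\ using $\ee\to\pp$ data from BABAR and CMD-3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the combination of cross section data that has the smallest guaranteed error on the dispersion integral when the sizes of the systematic errors are known but their correlations across energy are not. No estimator, linear or otherwise, does better. The local weights in current use exceed this error by a factor of at most $(1+\sqrt M)/2$ for $M$ independent error sources, and the constant is sharp. Applying the method to the 2009 and 2026 BABAR measurements and to CMD-3, we obtain $\ahad=(708.0\pm3.2)\cdot10^{-10}$. This value takes the quoted experimental errors at face value and omits KLOE and the other two-pion data. The three inputs agree only marginally, and a conventional scale factor raises the error to $4.6\cdot10^{-10}$. Combination with the hybrid lattice result gives $(711.3\pm2.7)\cdot10^{-10}$, or $(713.0\pm3.1)\cdot10^{-10}$ with the scale factor.
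\end{abstract}

\maketitle

\section{Introduction}

The largest uncertainty in the Standard Model (SM) value of the muon anomaly $a_\mu$ comes from the lowest order hadronic vacuum polarisation term, $\ahad$. It can be written as an integral over the cross section for $\ee\to{\rm hadrons}$, nearly three quarters of which is due to the $\pp$ channel.\footnote{Final state radiation is included. All contributions to $a_\mu$ are given in units of $10^{-10}$.}

Davier, Hoecker, Malaescu, Yuan and Zhang~\cite{dhmyz} introduced the HVPTools method to combine the measurements. It averages the experiments locally in energy and enlarges the error where they disagree. With the first BABAR data they found $\ahad=695.5\pm4.1$. A later application gave $694.0\pm4.0$~\cite{dhmz19}, while a global fit that exploits the correlations between distant energies gave $692.8\pm2.4$~\cite{knt19}. The 2020 White Paper adopted $693.1\pm4.0$~\cite{wp20}.

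CMD-3 then measured a much larger $\pp$ cross section~\cite{cmd3}, and the 2025 White Paper replaced the dispersive value by the lattice average $713.2\pm6.1$~\cite{wp25}. A hybrid calculation, which supplements lattice QCD with a long-distance tail from data, has reached $715.1\pm3.4$~\cite{bmw}. BABAR has now reported a second measurement~\cite{babar26}. Other recent analyses add errors to absorb the conflicts~\cite{zenin}, or use CMD-3 with the first BABAR result only~\cite{dong}.

There is still no agreement on how to combine even compatible data. A global fit relies on systematic correlations that are poorly known, which is the reason for preferring local weights~\cite{wp20,davier23}. The choice matters: in a recent study of one data collection, a global fit and a local average give errors of $1.04$ and $1.84$ on the $\pp$ contribution before rescaling~\cite{nn}. Keshavarzi \emph{et al.}~\cite{kntw} estimate an additional error by scanning two families of decorrelation models. These approaches do not determine the smallest error that is valid for all correlations, or the weights that attain it.

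In this letter we determine both, and we derive exact comparisons with the two existing methods. We then evaluate $\ahad$ from the two BABAR measurements together with CMD-3, to our knowledge for the first time.

Worst-case variances and their minimisation have been studied in other fields. The closest work is that of Cocci and Plagborg-M{\o}ller~\cite{cocci}, from which Eq.~(\ref{eq:V}) and its use as an objective are essentially known; see also Refs.~\cite{julier,koch}. Our lower bound uses the standard device of a hardest one-dimensional subproblem~\cite{donoho}. The contributions here are the explicit least favourable covariance and weights for the dispersion integral, the sharp results on local averaging, and the evaluation.

\section{\boldmath $\ee\to\pp$ cross section data}

The quantity to be evaluated is
\begin{equation}
\ahad=\frac1{4\pi^3}\int_{m_{\pi^0}^2}^\infty ds\,K(s)\,\sigma_{\ee\to{\rm hadrons}}(s),
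\label{eq:disp}
\end{equation}
with $K(s)$ the QED kernel and $\sigma$ the bare cross section. We reevaluate the $\pp$ channel between $0.3$ and $1.4$~GeV.

The published errors cannot all be right. Around the $\rho$ resonance KLOE lies $5.1\sigma$ below CMD-3~\cite{dhlmz} and $4.2\sigma$ below the new BABAR result, and BESIII lies $3.0\sigma$ below the latter~\cite{babar26}. An evaluation must therefore either select data or change their errors.

We keep BABAR and CMD-3, the pair also chosen in Ref.~\cite{dong} for its complementary techniques and its coverage of both sides of the $\rho$. Reference~\cite{dhlmz} argues that KLOE and BESIII are more exposed to higher order radiation, although this is not an established explanation of the conflict. We also omit the older energy scans and SND, for which an upward revision has been announced (see Ref.~\cite{kntw}). This selection is an assumption of Sec.~\ref{sec:results}. It plays no role in Sec.~\ref{sec:comb}.

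The inputs are listed in Table~\ref{tab:in}. The 2009 BABAR analysis~\cite{babar09} separates pions from muons by particle identification, and the 2026 analysis does so by their angular distributions. The collaboration describes them as essentially independent. We treat them as independent and examine this point below.

The 2009 statistical errors add in quadrature to the published total of $2.2$, so we take them as uncorrelated between the three ranges. This is not true of the 2026 statistical errors. We leave their correlations free, as we do for the systematic errors of both measurements.

CMD-3 quotes $526.0\pm4.2$ for the whole channel, using other experiments for the small parts below $0.327$ and above $1.2$~GeV~\cite{cmd3}. From this we subtract $0.8$, the contribution outside $0.3$--$1.4$~GeV ($514.1-513.3$ in the 2009 BABAR data), and restore it at the end. We neglect the errors of these small outer parts.

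\begin{table}[t]
\caption{Contributions to $\ahad[\pi\pi]$, with statistical and systematic errors. The BABAR entries are from Table~I of the first paper of Ref.~\cite{babar26}.}
\label{tab:in}
\begin{ruledtabular}
\begin{tabular}{lcc}
Range (GeV) & BABAR 2009 & BABAR 2026\\ \hline
$0.3$--$0.5$ & $57.6(0.63)(0.55)$ & $60.7(1.7)(1.4)$\\
$0.5$--$1.0$ & $445.9(2.1)(2.5)$ & $454.6(2.6)(2.5)$\\
$1.0$--$1.4$ & $9.7(0.10)(0.08)$ & $10.6(0.16)(0.34)$\\ \hline
$0.3$--$1.4$ & \multicolumn{2}{c}{CMD-3: $525.2\pm4.2_{\rm tot}$}
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Combining cross section data}
\label{sec:comb}

Reference~\cite{dhmyz} asks of a combination that it propagate all errors, avoid bias, and make the error of the integral small. We turn these requirements into an optimisation problem and solve it.

Divide the spectrum into $N$ ranges, which may be as narrow as the data allow. Let $u_j$ be the true contribution of range $j$, so that the integral is $a=\sum_j u_j$. We assume no prior information on $u\in\mathbb R^N$. The measurements form a vector
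\begin{equation}
y=Au+\eta+\sum_{\alpha}\xi^\alpha ,
\label{eq:model}
\end{equation}
where the known matrix $A$ records which ranges each measurement $y_k$ covers. The error vectors $\eta,\xi^1,\xi^2,\dots$ have zero mean and are uncorrelated with one another.

The covariance $C$ of $\eta$ is known. It contains the statistical errors and any systematic effect whose correlations are trusted. Of each remaining source $\xi^\alpha$ we know only that its standard deviation in measurement $k$ is at most a given number $e_{\alpha k}\ge0$. A source may affect several experiments. We call the covariance $\Gamma$ of $y$ \emph{admissible} if it arises in this way. Both decorrelation families of Ref.~\cite{kntw} are admissible.

The sum $w^Ty$ is unbiased exactly when $A^Tw=\mathbf 1$, and we assume that such weights exist. Define
\begin{equation}
V(w)=w^TCw+\sum_\alpha b_\alpha^2,\qquad b_\alpha=\sum_k e_{\alpha k}|w_k| .
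\label{eq:V}
\end{equation}
The covariance of source $\alpha$ satisfies $|\Gamma^\alpha_{kl}|\le e_{\alpha k}e_{\alpha l}$, so that $w^T\Gamma w\le V(w)$. Equality holds for $\Gamma^\alpha_{kl}=e_{\alpha k}e_{\alpha l}\sgn w_k\sgn w_l$. Thus $V(w)$ is the largest admissible variance of $w^Ty$.

We assume $V(w)>0$ for $w\neq0$. Being continuous and homogeneous of degree two, $V$ then attains a minimum $\sigma_*^2>0$ among unbiased weights. For given $w$ we call
\begin{equation}
p_k=\sum_\alpha b_\alpha e_{\alpha k}
\end{equation}
the \emph{price} of measurement $k$. It is high if the measurement depends on sources that already contribute strongly to the error of the integral.

\begin{theorem}\label{th:main}
(i) Unbiased weights $w$ minimise $V$ if and only if there exist $\mu\in\mathbb R^N$ and numbers $t_k\in[-1,1]$, with $t_k=\sgn w_k$ whenever $w_k\ne0$, such that
\begin{equation}
(Cw)_k+t_kp_k=(A\mu)_k\quad\text{for all }k .
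\label{eq:kkt}
\end{equation}
In that case $\sigma_*^2=\sum_j\mu_j$.

(ii) For these weights, $w^Ty$ has mean squared error at most $\sigma_*^2$ for all spectra and admissible correlations. No function of the data has a smaller worst-case mean squared error.

(iii) Let the errors be jointly Gaussian, and let $z$ be the two-sided normal quantile for level $1-\epsilon$. The interval $w^Ty\pm z\sigma_*$ covers $a$ with probability at least $1-\epsilon$ for all spectra and admissible correlations. Any confidence set with this property has worst-case expected length at least $2z\sigma_*$.
\end{theorem}

\begin{proof}
The function $V$ is convex. The derivative of $V/2$ at $w$ in the direction $d$ is
\[
d^TCw+\sum_{w_k\neq0}p_kd_k\sgn w_k+\sum_{w_k=0}p_k|d_k| .
\]
Its subgradients are therefore the left-hand sides of Eq.~(\ref{eq:kkt}). A point minimises a convex function on the affine space $A^Tw=\mathbf 1$ exactly when some subgradient lies in the range of $A$. This gives Eq.~(\ref{eq:kkt}). Multiplying it by $w_k$ and summing gives $V(w)=\sum_j\mu_j$, which proves (i). The upper bounds in (ii) and (iii) follow from $w^T\Gamma w\le V(w)$.

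For the lower bounds, give each source the covariance $e_{\alpha k}e_{\alpha l}R_{kl}$, where
\begin{equation}
R_{kl}=t_kt_l+(1-t_k^2)\,\delta_{kl}.
\label{eq:R}
\end{equation}
This matrix is positive semidefinite with unit diagonal, so the resulting total covariance $\Gamma_*$ is admissible. Since $t_kw_k=|w_k|$ and $(1-t_k^2)w_k=0$, we have $(\Gamma_*w)_k=(Cw)_k+t_kp_k$. Hence
\begin{equation}
\Gamma_*w=A\mu,\qquad w^T\Gamma_*w=\sigma_*^2 .
\label{eq:saddle}
\end{equation}

Take Gaussian errors with covariance $\Gamma_*$ and consider the spectra $u=u_0+\theta\mu/\sigma_*^2$, where $u_0$ is fixed. For them $a=\mathbf 1^Tu_0+\theta$. Set
\[
T=w^T(y-Au_0),\qquad r=y-Au_0-T A\mu/\sigma_*^2 .
\]
The variable $T$ is normal with mean $\theta$ and variance $\sigma_*^2$. By Eq.~(\ref{eq:saddle}), $r$ is uncorrelated with $T$, hence independent of it, and its distribution does not depend on $\theta$.

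Give $\theta$ a centred normal prior of variance $\tau^2$. The posterior density $f$ of $a$ is then normal with variance $v=\sigma_*^2\tau^2/(\sigma_*^2+\tau^2)$. Every estimator thus has prior-averaged squared error at least $v$. Letting $\tau\to\infty$ proves (ii).

Let $\kappa$ be the value of $f$ at a distance $z\sqrt v$ from its centre. It does not depend on $y$. For any set $I$ of length $|I|$,
\[
P(a\in I\,|\,y)-\kappa|I|\le\int(f-\kappa)_+=1-\epsilon-2\kappa z\sqrt v ,
\]
where $x_+=\max(x,0)$. Average over $y$ and use the coverage of $I$. The prior-averaged length is then at least $2z\sqrt v$, and $\tau\to\infty$ proves (iii).
\end{proof}

By Eq.~(\ref{eq:saddle}), the optimal weights are generalised least squares weights for the least favourable correlations~(\ref{eq:R}). The error computed for those correlations holds for all others, so no additional error for the choice of correlations is needed.

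The weights are simplest for data on a \emph{common grid}. By this we mean that measurement $k=(i,j)$ is the result of experiment $i$ for range $j$, and that $C$ is diagonal with entries $c_{ij}$. An experiment need not cover every range.

\begin{corollary}\label{co:weights}
On a common grid the optimal weights are non-negative. Wherever $c_{ij}>0$ they are
\begin{equation}
w_{ij}=\frac{(\mu_j-p_{ij})_+}{c_{ij}},
\label{eq:weights}
\end{equation}
with $\mu_j$ fixed by $\sum_iw_{ij}=1$. If all $c_{ij}$ vanish, only experiments of lowest price in a range receive weight there.

Suppose that all $c_{ij}>0$, and let $\sigma_{\rm fit}$ be the error quoted by the global $\chi^2$ fit with fully correlated sources. Then $\sigma_{\rm fit}\le\sigma_*$, with equality if and only if the fit gives no measurement a negative weight in the integral.
\end{corollary}

\begin{proof}
Equation~(\ref{eq:kkt}) reads $c_{ij}w_{ij}+t_{ij}p_{ij}=\mu_j$. When $w_{ij}\neq0$, the left-hand side has the sign of $w_{ij}$. Every range has a positive weight, so $\mu_j>0$ and no weight is negative. A positive weight satisfies $c_{ij}w_{ij}=\mu_j-p_{ij}$, and a zero weight requires $\mu_j\le p_{ij}$. This proves the first part.

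By the Gauss--Markov theorem, the weights of the global fit minimise the strictly convex form $Q(w)=w^TCw+\sum_\alpha(\sum_ke_{\alpha k}w_k)^2$. We have $Q\le V$, with equality for non-negative weights. Thus $\sigma_{\rm fit}\le\sigma_*$, with equality if the fit weights are non-negative. Conversely, equality implies that the non-negative minimiser of $V$ also minimises $Q$. By uniqueness it is the fit solution.
\end{proof}

On a common grid, the optimal combination is therefore the global fit with its weights constrained to be non-negative. Whatever the unconstrained fit gains beyond it is lost for some admissible correlation.\footnote{The sensitivity of negative weights to assumed correlations is discussed in Ref.~\cite{valassi}.}

The loss can be large. Take two ranges and two experiments, with negligible statistical errors and systematic errors $(1,1)$ and $(1,1.1)$. The fit chooses the weights $(-21,21)$ and $(22,-20)$ and quotes a vanishing error. If the correlation within the first experiment is $0.99$ instead of $1$, the true error is $21\sqrt{0.02}=3.0$. Equal weights guarantee $1.45$.

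We turn to local averaging. For independent experiments its weights are
\begin{equation}
\ell_{ij}\propto\Big(c_{ij}+\sum_\alpha e_{\alpha,ij}^2\Big)^{-1},\qquad\sum_i\ell_{ij}=1 .
\end{equation}
This is the rule of HVPTools, with its averaging regions as our ranges and with interpolation left aside. These weights are positive. Propagating fully correlated sources therefore gives $\sigma_{\rm loc}=V(\ell)^{1/2}$, which is a valid error but in general not the smallest.

\begin{theorem}\label{th:local}
On a common grid, let every source belong to a single experiment. Let $M$ be the number of sources, counting each nonzero $c_{ij}$ as one. Then
\begin{equation}
\sigma_*\le\sigma_{\rm loc}\le\frac{1+\sqrt M}{2}\,\sigma_* .
\end{equation}
For every $M$ the upper bound is attained.
\end{theorem}

\begin{proof}
The first inequality holds by the definition of $\sigma_*$. For the second, collect the error components of measurement $(i,j)$, including $\sqrt{c_{ij}}$, in a vector $E_{ij}\in\mathbb R^M$ with non-negative entries. For $w\ge0$ we have $V(w)=\|B(w)\|^2$, where $B(w)=\sum_{ij}w_{ij}E_{ij}$.

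At fixed $j$ the vectors $E_{ij}$ are orthogonal. Put $h_j^{-2}=\sum_i\|E_{ij}\|^{-2}$, so that $\ell_{ij}=h_j^2/\|E_{ij}\|^2$. The vector $g_j=\sum_i\ell_{ij}E_{ij}$ satisfies
\[
g_j\cdot E_{ij}=\|g_j\|^2=h_j^2
\]
for every experiment $i$ present in the range. It is thus the orthogonal projection of each $E_{ij}$ on one and the same line. If $O_j$ is the reflection that fixes this line and reverses its orthogonal complement, then $g_j=\frac12(E_{ij}+O_jE_{ij})$ for each such $i$.

Average this identity with the optimal weights $w\ge0$ and sum over $j$:
\[
B(\ell)=\sum_jg_j=\tfrac12B(w)+\tfrac12\sum_{ij}w_{ij}O_jE_{ij}.
\]
Reflections preserve length and all entries of $E_{ij}$ are non-negative. The last sum therefore has length at most
\[
\sum_{ij}w_{ij}\|E_{ij}\|_1=\|B(w)\|_1\le\sqrt M\,\sigma_* .
\]
This proves the bound.

For equality, take $M$ experiments and $M$ ranges, with one source per experiment and $C=0$. Let experiment $i$ have error $1$ in range $i$ and error $x=1+\sqrt M$ elsewhere. Its local weight is $q=x/(2\sqrt M)$ in range $i$ and $q/x^2$ elsewhere. Each component of $B(\ell)$ is then $q[1+(M-1)/x]=x/2$. Using only experiment $i$ in range $i$ makes each component equal to $1$. Hence $\sigma_{\rm loc}/\sigma_*\ge x/2$.
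\end{proof}

With four such experiments, local averaging already costs $50\%$ in the error.\footnote{Inverse-square allocation also occurs in fractional scheduling, where the ratio for the maximum load on $n$ machines is $(n+1)/2$~\cite{ckk}. Theorem~\ref{th:local} is a Euclidean analogue of that result.} Two experiments suffice for an unbounded loss. Let the first have only a systematic error and the second only statistical errors, both of size $1/N$ per range. Then $\sigma_{\rm loc}^2=(N+1)/(4N)$, whereas $\sigma_*^2=1/(N+1)$. Local weights overlook that statistical errors average out in the integral.

HVPTools also multiplies the error in each bin by $\sqrt{\chi^2/n_{\rm dof}}$ when this exceeds one. It is known that this does not fully account for coherent discrepancies~\cite{dhmz19}. In the limit of fine bins it does not respond to them at all.

\begin{proposition}\label{pr:scale}
Consider two independent experiments with $N$ bins. Each has independent Gaussian statistical errors $s/\sqrt N$, with $s>0$, and one systematic source of size $e/N$ per bin. One has in addition an undeclared shift $\Delta/N$ per bin. As $N\to\infty$, the variance quoted after local rescaling converges in probability to
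\begin{equation}
\tfrac12\,(m_2s^2+m_1^2e^2),\quad m_1\simeq1.167,\quad \sqrt{m_2}\simeq1.218,
\end{equation}
for every fixed $\Delta$. The bias of the average is $\Delta/2$.
\end{proposition}

\begin{proof}
The local weights are $1/2$, which gives the bias. The scale factor in bin $j$ is $S_j=\max(1,|z_j|)$, where $z_j$ is the difference of the two measurements divided by its nominal error. The quoted variance is $\frac12(s^2\overline{S^2}+e^2\overline S^{\,2})$, with bars denoting averages over bins. We can write
\[
z_j=\frac{Z_j+r_j}{\sqrt{1+e^2/(Ns^2)}},\qquad
\langle r_j^2\rangle\le\frac{\Delta^2+2e^2}{2Ns^2},
\]
where the $Z_j$ are independent standard normal variables. Hence $\overline{(z-Z)^2}\to0$ in mean. The map $z\mapsto\max(1,|z|)$ does not increase distances, so $z_j$ can be replaced by $Z_j$ in the limits of $\overline S$ and $\overline{S^2}$. With $\varphi$ the standard normal density, the law of large numbers gives
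\[
\overline S\to m_1=P(|Z|<1)+2\varphi(1),\quad \overline{S^2}\to m_2=1+2\varphi(1).\qedhere
\]
\end{proof}

In this limit, local rescaling enlarges the error of consistent data by $17$--$22\%$ and adds nothing for inconsistent data. We therefore do not use it, and test the consistency of the integrals instead.

\section{Results}
\label{sec:results}

We apply Theorem~\ref{th:main} to the seven numbers in Table~\ref{tab:in}. The matrix $C$ contains the 2009 statistical errors and the CMD-3 error. There are three sources with free correlations: the 2009 systematic error, and the 2026 statistical and systematic errors. The CMD-3 row of $A$ is $(1,1,1)$. All numbers below follow by elementary arithmetic.

Consider BABAR alone first. Give the 2026 measurement weight $x$ in the central range and zero elsewhere. Then
\begin{align}
V={}&0.4069+4.41(1-x)^2\nonumber\\
&+[0.63+2.5(1-x)]^2+13.01x^2 ,
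\end{align}
which is smallest at $x=0.5169$. There $V=8.290$ and $a=517.7$. Adding CMD-3 with weight $8.290/(8.290+4.2^2)=0.3197$ gives the weights in Table~\ref{tab:w}.

\begin{table}[t]
\caption{Optimal weights and verification of Eq.~(\ref{eq:kkt}). The CMD-3 weight multiplies its integral over all three ranges.}
\label{tab:w}
\begin{ruledtabular}
\begin{tabular}{lccc}
Range (GeV) & $0.3$--$0.5$ & $0.5$--$1.0$ & $1.0$--$1.4$\\ \hline
$w$, BABAR 2009 & 0.6803 & 0.3287 & 0.6803\\
$w$, BABAR 2026 & 0 & 0.3516 & 0\\
$w$, CMD-3 & 0.3197 & 0.3197 & 0.3197\\ \hline
$\mu=cw+p$, BABAR 2009 & 0.958 & 4.575 & 0.107\\
$p$, BABAR 2026 & 2.785 & 4.575 & 0.445\\
$t=\mu/p$, BABAR 2026 & 0.344 & 1 & 0.240
\end{tabular}
\end{ruledtabular}
\end{table}

The table also shows that these weights are optimal. The three sources have $b_\alpha=1.250$, $0.914$ and $0.879$. The price of the 2026 measurement equals $\mu_j$ where it is used and exceeds $\mu_j$ elsewhere. The CMD-3 condition $4.2^2w=\sum_j\mu_j=5.64$ holds as well. The BABAR-only solution is verified by the same entries divided by $0.6803$, with $t$ unchanged.

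We find $a=520.1$ and $\sigma_*=2.375$. Restoring the outer parts gives
\begin{equation}
\ahad[\pi\pi]=520.9\pm2.4 .
\end{equation}
Within this error model, no treatment of these inputs can guarantee a smaller error.

Our BABAR-only value, $517.7\pm2.9$, can be compared with the collaboration's combination, $517.8\pm2.4\pm3.3$ $(4.1_{\rm tot})$~\cite{babar26}. Local weights on the same three ranges, without rescaling, give $517.6\pm3.0$. The optimal weights thus lower the variance by $9\%$. Most of the difference from $4.1$ has another origin: the published error includes local rescaling and a correlation between the two measurements.

For the remaining channels we use the 2020 White Paper~\cite{wp20}, whose total $693.1\pm4.0$ contains $506.0\pm3.4$ from $\pp$. The remainder is $187.1$. The errors differ in quadrature by $2.1$, which we round up to $2.2$ and treat as independent of our inputs. The complete lowest order term is
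\begin{equation}
\boxed{\;\ahad=708.0\pm2.4_{\pi\pi}\pm2.2_{\rm rest}\;(3.2_{\rm tot})\;}
\label{eq:main}
\end{equation}

The guarantee attached to the first error assumes independent experiments whose quoted errors are not too small. We examine both assumptions.

The two BABAR measurements contribute $1.49$ and $1.27$ to the error. A correlation $\rho$ between these contributions adds at most $3.8\rho$ to the variance. For $\rho=0.2$ the total error rises from $3.24$ to $3.35$.

The three published totals for $0.3$--$1.4$~GeV are $513.3\pm3.8$, $525.9\pm5.2$ and $525.2\pm4.2$. They give $\chi^2=5.9$ for two degrees of freedom, a probability of $5\%$. The agreement is marginal. Multiplying the $\pi\pi$ error by the customary factor $\sqrt{\chi^2/2}=1.72$ raises the total error to $4.6$. This rescaling is a convention and is not covered by Theorem~\ref{th:main}. Table~\ref{tab:res} also shows the effect of omitting each measurement in turn.

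\begin{table}[t]
\caption{Results for different choices of input. The last column is the deviation of the measured $a_\mu$ from the corresponding SM value.}
\label{tab:res}
\begin{ruledtabular}
\begin{tabular}{lcc}
Input & $\ahad$ & Deviation\\ \hline
All three measurements & $708.0\pm3.2$ & $2.4\sigma$\\
\quad with scale factor & $708.0\pm4.6$ & $1.8\sigma$\\
Without CMD-3 & $705.6\pm3.6$ & $2.8\sigma$\\
Without BABAR 2026 & $706.5\pm3.6$ & $2.6\sigma$\\
Without BABAR 2009 & $713.3\pm4.1$ & $0.8\sigma$\\ \hline
All three and hybrid~\cite{bmw} & $711.3\pm2.7$ & $1.8\sigma$\\
\quad with scale factor & $713.0\pm3.1$ & $1.1\sigma$
\end{tabular}
\end{ruledtabular}
\end{table}

The QED, electroweak, higher order hadronic and light-by-light terms of Ref.~\cite{wp25} sum to $11\,658\,490.15\pm1.0$. With Eq.~(\ref{eq:main}) we obtain
\begin{equation}
a_\mu^{\rm SM}=11\,659\,198.2\pm3.4 .
\end{equation}
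The experimental average, $11\,659\,207.15\pm1.45$~\cite{fnal}, is higher by $9.0\pm3.7$.

Equation~(\ref{eq:main}) lies $1.5\sigma$ below the hybrid result $715.1\pm3.4$. The two are not quite independent, since about $4\%$ of the hybrid value is taken from cross section data. We assume that the error of this part is at most $1.0$, and let it be arbitrarily correlated with our whole error $\sigma$. With weight $\gamma$ on the hybrid result, the worst-case variance is
\begin{equation}
3.4^2\gamma^2+2\gamma(1-\gamma)\sigma+(1-\gamma)^2\sigma^2 .
\end{equation}
It is smallest at $\gamma=0.465$ for $\sigma=3.24$, and at $\gamma=0.710$ for $\sigma=4.64$. These give the last two rows of Table~\ref{tab:res}. In both cases the error is below $3.4$.

\section{Conclusions}

We have solved the problem of combining cross section measurements in a dispersion integral when systematic correlations are unknown. The solution has the smallest worst-case error of any estimator and yields the shortest guaranteed confidence interval. On a common grid it is never less precise than local averaging, and it can be more precise by the sharp factor $(1+\sqrt M)/2$. A global fit with fully correlated sources can quote a smaller error only by using negative weights, and that error then fails for some admissible correlation. These statements do not depend on the choice of data.

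From BABAR and CMD-3 we obtain $\ahad=708.0\pm3.2$. The error is smaller than the $4.1$ of Ref.~\cite{dhmyz} and the $4.0$ of the last consensus dispersive value, and slightly smaller than that of the hybrid calculation. Combining with the latter gives an error of $2.7$, or $3.1$ with the scale factor.

The numerical improvement is conditional, and it owes more to the new data and the treatment of their differences than to the new weights. We have not explained the conflict with KLOE. With the scale factor, the purely dispersive error is no smaller than earlier ones. Analyses that retain the conflicting experiments also quote smaller nominal errors on the $\pp$ channel than ours~\cite{knt19,nn}.

Our evaluation uses only three energy ranges. For the full data tables, minimising Eq.~(\ref{eq:V}) is a convex quadratic programme, and Eq.~(\ref{eq:kkt}) certifies its solution. The same applies to the other hadronic channels, which now contribute almost half of the variance.

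\end{document}
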